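\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The random Schr\"odinger equation: a majorant argument for
slowly decorrelating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gu and Ryzhik on the weak-coupling
limits of the Schr\"odinger equation with a slowly decorrelating Gaussian
potential. A single mean-square estimate shows that the wave only acquires the
phase obtained by integrating the potential along straight rays. The estimate
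follows from positivity: the error is majorized by an explicit function of two
Gaussian random variables. The deterministic and stochastic limits are then
read off from the covariance of the phase, with no analysis of diagrams. The
estimate has an explicit rate and is uniform in the wavelength of the initial
data, so it also covers the wavelengths excluded from the original theorem.
\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of the solution to
\begin{equation}\label{eq:main}
i\partial_t\phi+\frac12\Delta\phi-\eps V(t,x)\phi=0,\qquad
\phi(0,x)=\phi_0(\ell x),\qquad x\in\R^d,
\end{equation}
where $V$ is a random potential, $\eps\ll1$, $\phi_0\in\mathcal S(\R^d)$, and
$\ell=\eps^\alpha$ with $\alpha\ge0$. A rapidly decorrelating potential acts on
the wave at times of order $\eps^{-2}$; see \cite{bkr} for $\alpha=0$ and
\cite{gr-hom} for $\alpha>0$. A slowly decorrelating one acts sooner. For
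$\alpha=0$, Bal, Komorowski and Ryzhik \cite{bkr} found that its first effect is
a fractional Brownian phase. For $\alpha>0$, Gu and Ryzhik \cite{gr} discovered
a critical value of $\alpha$ above which the limit becomes deterministic. Our
purpose is to give a simpler proof of their theorem.

The model is that of \cite{gr}. The potential
\[
V(t,x)=\int_{\R^d}e^{ip\cdot x}\frac{\tilde V(t,dp)}{(2\pi)^d}
\]
is a real, centered, stationary Gaussian field with the covariance
\begin{equation}\label{eq:R}
R(t,x)=\int_{\R^d}\hat R(p)e^{-\g(p)|t|}e^{ip\cdot x}\frac{dp}{(2\pi)^d},\qquad
\hat R(p)=\frac{a(p)}{|p|^{2\gamma+d-2}},\quad \g(p)=\mu|p|^{2\beta}.
\end{equation}
Here $\mu>0$, and $a\ge0$ is even, bounded, compactly supported and continuous
at the origin. (The last condition is tacit in \cite{gr}, where the limits are
expressed through $a(0)$.) Slow decorrelation means that
\begin{equation}\label{eq:slow}
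0<\gamma,\beta<1,\qquad \gamma+\beta>1.
\end{equation}
The exponents of the time scale and of the critical wavelength are
\[
\kappa=\frac{2\beta}{2\beta+\gamma-1},\qquad \alpha_c=\frac{\kappa}{2\beta}.
\]
With $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$, the object of interest is the
compensated wave function
\[
\psi_\eps(t,\xi)=\ell^d\hat\phi(T,\ell\xi)e^{i|\ell\xi|^2T/2},\qquad
T=\frac{t}{\eps^\kappa}.
\]

\subsubsection*{The straight ray approximation}

Let us describe the idea informally. A wave with the wave vector $\ell\xi$
travels with the velocity $\ell\xi$. If there were no diffraction, the part of
it starting at $x/\ell$ would simply collect the phase
\[
\Theta_\eps(x)=\eps\int_0^TV\Big(s,\frac x\ell+s\ell\xi\Big)ds,
\]
and $\psi_\eps(t,\xi)$ would be equal to
\begin{equation}\label{eq:Z}
Z_\eps(t,\xi)=\int_{\R^d}\phi_0(x)e^{-i\xi\cdot x}e^{-i\Theta_\eps(x)}dx.
\end{equation}
The phase is built mostly by the modes of $V$ that survive until the time $T$,
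those with $|p|\lesssim T^{-1/(2\beta)}$. Diffraction matters only for
$|p|\gtrsim T^{-1/2}$. Since $\beta<1$, the two ranges separate as
$T\to\infty$, and one expects $\psi_\eps\approx Z_\eps$ whatever $\ell$ and
$\xi$ are.

\subsection*{The main result}

Let $\dot W$ be the centered generalized Gaussian field with the covariance
\[
\bar R(t,x)=a(0)\int_{\R^d}
\frac{e^{-\mu|p|^{2\beta}|t|}e^{ip\cdot x}}{|p|^{2\gamma+d-2}}\frac{dp}{(2\pi)^d},
\]
and let $N(0,\sigma^2)$ stand for a centered normal variable of variance
$\sigma^2$. The limits involve the constants
\begin{gather*}
K_1=\int_{\R^d}\frac{e^{-\mu|w|^{2\beta}}}{|w|^{2\gamma+d-2}}dw,\qquad
K_2(\lambda,\xi)=\int_{\R^d}
\frac{e^{-\mu|w|^{2\beta}}e^{iw\cdot\xi\lambda^{1-1/(2\beta)}}}{|w|^{2\gamma+d-2}}
\frac{dw}{(2\pi)^d},\\
D=\frac{a(0)K_1\kappa^2}{(2\pi)^d(2-\kappa)},\qquad
D(t,\xi)=a(0)\int_{[0,1]^2}\frac{K_2(|s-u|t,\xi)}{|s-u|^{(1-\gamma)/\beta}}\,dsdu.
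\end{gather*}

\begin{theorem}\label{thm:main}
Fix $\alpha\ge0$, $t>0$ and $\xi\in\R^d$. As $\eps\to0$, the limit in
distribution of $\psi_\eps(t,\xi)$ exists and equals
\begin{itemize}
\item[(i)] $\hat\phi_0(\xi)\exp\{-\frac12Dt^{2/\kappa}\}$, if $\alpha>\alpha_c$;
\item[(ii)] $\displaystyle\int_{\R^d}\phi_0(x)e^{-i\xi\cdot x}
\exp\Big\{-i\int_0^t\dot W(s,x)ds\Big\}dx$, if $\alpha=\alpha_c$;
\item[(iii)] $\hat\phi_0(\xi)\exp\{iN(0,Dt^{2/\kappa})\}$, if
$\kappa-\alpha_c<\alpha<\alpha_c$;
\item[(iv)] $\hat\phi_0(\xi)\exp\{iN(0,D(t,\xi)t^{2/\kappa})\}$, if
$\alpha=\kappa-\alpha_c$;
\item[(v)] $\hat\phi_0(\xi)$ for $\xi\ne0$, and the limit in (iii) for $\xi=0$,
if $\alpha<\kappa-\alpha_c$.
\end{itemize}
\end{theorem}

The threshold $\kappa-\alpha_c=(2\beta-1)\alpha_c$ lies below $\alpha_c$ and is
positive exactly when $\beta>1/2$. Hence, for $\alpha>0$, parts (i)--(iv) are
\cite[Theorem~1.1]{gr}.\footnote{The definition of $D(t,\xi)$ in the arXiv
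version of \cite{gr} carries a factor $(2\pi)^{-d}$ in addition to the one in
$K_2$. This is a misprint: the proof given there produces the constant above,
which satisfies $D(t,0)=D$.} Part (v) is the range left out of that theorem.
All five parts come from one estimate, in which $\|\cdot\|_q$ denotes the norm
in $L^q(\PP)$.

\begin{proposition}\label{prop:ray}
There is a constant $C$, depending only on $t,d,\mu,\beta,\gamma$ and $\sup a$,
such that for all $\eps>0$, $\ell>0$ and $\xi\in\R^d$,
\[
\|\psi_\eps(t,\xi)-Z_\eps(t,\xi)\|_2\le C\eps^\theta\sup|\hat\phi_0|,\qquad
\theta=\alpha_c(1-\beta)(\gamma+\beta-1)>0.
\]
\end{proposition}

The proof in \cite{gr} expands every mixed moment of $\psi_\eps$ into a multiple
series of Gaussian pairings. It bounds the terms, finds the limit of each
pairing in each regime, and resums; at $\alpha=\alpha_c$ the result is matched
with a second expansion, that of the limit. We compare $\psi_\eps$ with $Z_\eps$
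before taking any limit. This requires only second moments, and the only thing
we need to know about the pairings is that their weights are non-negative.
The regimes are distinguished at the very end, by the limit of one covariance
function.

Several ingredients come from earlier work. The Duhamel series and the scaling
are those of \cite{bkr,gr-hom,gr}, and the formula \eqref{eq:Z} without the drift
$s\ell\xi$ is the heuristic of \cite[Section~1]{gr}. In physics, \eqref{eq:Z} is
known as the eikonal approximation \cite{glauber}. Taking absolute values under
the pairings and symmetrizing in time is also how the a priori bound
\cite[Lemma~2.1]{gr} is obtained. Our observation is that this step may be
applied to the difference $\psi_\eps-Z_\eps$, and that the outcome is the norm of
an explicit random variable. In this form (Lemma~\ref{lem:maj}) it is a Gaussian
analog of the Hardy--Littlewood majorant property for even exponents \cite{hl}.
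No result of \cite{gr} is used below. For the behavior of the wave in such media
at later times we refer to \cite{gomez1,gomez2}, and for a different way to bound
Duhamel series without diagrams, for time-independent potentials, to \cite{bdh}.

Section~\ref{s:maj} contains the proof of Proposition~\ref{prop:ray}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{s:lim}.

\section{The Duhamel expansion and a majorant estimate}
\label{s:maj}

In this section $\eps,\ell,t$ and $\xi$ are fixed.

\subsubsection*{The expansion}

Let $S=[0,T]\times\R^d$. For a bounded Borel function $F$ on $S^n$ we write
\[
I_n(F)=\eps^n\int_{S^n}F(s_1,p_1,\dots,s_n,p_n)
\prod_{j=1}^n\frac{\tilde V(s_j,dp_j)ds_j}{(2\pi)^d},
\]
with $I_0(c)=c$; the construction of these integrals is recalled below.
As in \cite{bkr,gr-hom,gr}, the solution of \eqref{eq:main} is the one obtained
by iterating the Duhamel formula in the Fourier variables:
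\begin{equation}\label{eq:duh}
\psi_\eps(t,\xi)=\sum_{n=0}^\infty(-i)^n
I_n\Big(\one_{\Delta_n}e^{iG_n}\hat\phi_0\big(\xi-P_n/\ell\big)\Big).
\end{equation}
Here $\Delta_n=\{0\le s_n\le\dots\le s_1\le T\}$, $P_j=p_1+\dots+p_j$, $P_0=0$,
and
\[
G_n=\frac12\sum_{j=1}^ns_j\big(|\ell\xi-P_{j-1}|^2-|\ell\xi-P_j|^2\big).
\]
The convergence of \eqref{eq:duh} in $L^2(\PP)$ will be checked along the way.
Expanding the squares and summing by parts, with $s_{n+1}=0$, we separate
transport from diffraction:
\[
G_n=\ell\xi\cdot\sum_{j=1}^ns_jp_j-Q_n,\qquad
Q_n=\frac12\sum_{j=1}^n(s_j-s_{j+1})|P_j|^2.
\]
Thus \eqref{eq:duh} reads
\begin{equation}\label{eq:psi}
\psi_\eps=\sum_{n=0}^\infty(-i)^nI_n\big(\one_{\Delta_n}A_ne^{-iQ_n}\big),\qquad
A_n=\hat\phi_0(\xi-P_n/\ell)\,e^{i\ell\xi\cdot\sum_js_jp_j}.
\end{equation}

\subsubsection*{A majorant for the iterated integrals}

The variables $I_1(f)$ are centered and jointly Gaussian. The complex conjugate
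$I_1(f)^*$ is the integral of $f^*(s,-p)$, and by \eqref{eq:R},
\begin{equation}\label{eq:cov}
\E\{I_1(f)I_1(g)\}=\eps^2\int_{[0,T]^2}\int_{\R^d}f(s,p)g(u,-p)
e^{-\g(p)|s-u|}\hat R(p)\frac{dp\,dsdu}{(2\pi)^d}.
\end{equation}
The weight in \eqref{eq:cov} is integrable and non-negative. On tensor products,
$I_n$ is the ordinary product,
$I_n(f_1\otimes\dots\otimes f_n)=I_1(f_1)\cdots I_1(f_n)$. By Wick's formula, the
mean of a product of centered jointly Gaussian variables is the sum, over all
pairings, of the products of their covariances. Therefore there is a finite
\emph{non-negative} measure $\nu_n$ on $S^n\times S^n$ such that
\begin{equation}\label{eq:pos}
\|I_n(F)\|_2^2=\int_{S^n\times S^n}F(z)F^*(z')\,\nu_n(dz,dz')
\end{equation}
for all finite sums $F$ of tensor products. If $\lambda_n$ is the average of the
two marginals of $\nu_n$, the right side is a bounded quadratic form on
$L^2(\lambda_n)$, where such sums are dense. So $I_n$ extends to a bounded
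operator from $L^2(\lambda_n)$ to $L^2(\PP)$, and \eqref{eq:pos} persists. This
defines $I_n(F)$ for every bounded Borel $F$.

Both $\lambda_n$ and $I_n$ are invariant under permutations of the $n$ points
$(s_j,p_j)$, and $\lambda_n$ gives no mass to the sets $\{s_j=s_l\}$, $j\ne l$.
Hence
\begin{equation}\label{eq:sym}
I_n(\one_{\Delta_n}H)=\frac1{n!}I_n(H)\quad\text{for symmetric }H.
\end{equation}

\begin{lemma}\label{lem:maj}
If $H$ is bounded and symmetric, and $|F|\le H$ on $\Delta_n$, then
\[
\|I_n(\one_{\Delta_n}F)\|_2\le\frac1{n!}\|I_n(H)\|_2.
\]
\end{lemma}

{\bf Proof.} Since $\nu_n\ge0$, formula \eqref{eq:pos} gives
$\|I_n(\one_{\Delta_n}F)\|_2\le\|I_n(\one_{\Delta_n}H)\|_2$. Now apply
\eqref{eq:sym}.~$\Box$

\subsubsection*{The proof of Proposition~\ref{prop:ray}}

By linearity we may assume that $\sup|\hat\phi_0|=1$, so that $|A_n|\le1$. Let
$\omega(p)=\min(2,\sqrt T|p|)$, and introduce the two real Gaussian variables
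\[
X=I_1(1)=\eps\int_0^TV(s,0)ds,\qquad Y=I_1(\omega).
\]
By Lemma~\ref{lem:maj} with $H=1$, the norm of the $n$-th term of \eqref{eq:psi}
is at most $\|X^n\|_2/n!$. As $|X|^n/n!\le2^{-n}e^{2|X|}$, the series converges
absolutely in $L^2(\PP)$.

If the factors $e^{-iQ_n}$ are removed, the series sums to $Z_\eps$. Indeed,
$\Theta_\eps(x)=I_1(e_x)$ with $e_x(s,p)=e^{ip\cdot(x/\ell+s\ell\xi)}$, and
$A_n=\int\phi_0(x)e^{-i\xi\cdot x}e_x^{\otimes n}dx$. Since $I_n$ is a bounded
operator, \eqref{eq:sym} gives
\[
I_n(\one_{\Delta_n}A_n)
=\int_{\R^d}\phi_0(x)e^{-i\xi\cdot x}\frac{\Theta_\eps(x)^n}{n!}dx.
\]
The law of the Gaussian variable $\Theta_\eps(x)$ does not depend on $x$, so the
power series of $e^{-i\Theta_\eps(x)}$ converges in $L^2(\PP)$ uniformly in $x$.
Consequently,
\begin{equation}\label{eq:diff}
\psi_\eps-Z_\eps=\sum_{n=1}^\infty(-i)^n
I_n\big(\one_{\Delta_n}A_n(e^{-iQ_n}-1)\big).
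\end{equation}

On $\Delta_n$ we have $0\le Q_n\le r^2/2$ with $r=\sqrt T\sum_j|p_j|$, whence
\[
|A_n(e^{-iQ_n}-1)|\le\min(2,r^2/2)\le\min(2,r)\le\sum_{j=1}^n\omega(p_j).
\]
The right side is symmetric and is a sum of $n$ tensor products. Its image under
$I_n$ is $nYX^{n-1}$. Lemma~\ref{lem:maj} turns \eqref{eq:diff} into
\begin{equation}\label{eq:key}
\|\psi_\eps-Z_\eps\|_2\le\sum_{n=1}^\infty\frac{\|YX^{n-1}\|_2}{(n-1)!}
\le2\|Ye^{2|X|}\|_2\le4\|Y\|_2\,e^{8\|X\|_2^2}.
\end{equation}
The last step is H\"older's inequality, together with the Gaussian relations
$\|Y\|_4^4=3\|Y\|_2^4$ and $\E\{e^{8|X|}\}\le2e^{32\|X\|_2^2}$.

It remains to bound two variances. By scaling, and since
$(1-\gamma)/\beta=2-2/\kappa<1$,
\begin{equation}\label{eq:scal}
\int_{\R^d}\frac{e^{-\mu|p|^{2\beta}|s|}}{|p|^{2\gamma+d-2}}dp
=\frac{K_1}{|s|^{(1-\gamma)/\beta}},\qquad
\int_{[0,T]^2}\frac{dsdu}{|s-u|^{(1-\gamma)/\beta}}
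=\frac{\kappa^2T^{2/\kappa}}{2-\kappa}.
\end{equation}
Thus \eqref{eq:cov} gives $\|X\|_2^2\le C\eps^2T^{2/\kappa}=Ct^{2/\kappa}$. For
$Y$, we bound the time integral in \eqref{eq:cov} by $2T/\g(p)$ and substitute
$\rho=\sqrt T|p|$:
\[
\|Y\|_2^2\le2\eps^2T\int_{\R^d}\frac{\omega(p)^2\hat R(p)}{\g(p)}\frac{dp}{(2\pi)^d}
\le C\eps^2T^{\gamma+\beta}\int_0^\infty
\frac{\min(4,\rho^2)}{\rho^{2(\gamma+\beta)-1}}d\rho.
\]
The last integral is finite because $1<\gamma+\beta<2$. Finally,
$\eps^2T^{\gamma+\beta}=t^{\gamma+\beta}\eps^{2\theta}$, as
$2-\kappa(\gamma+\beta)=2\theta$. Inserting the two bounds into \eqref{eq:key}
proves the proposition.~$\Box$

\section{The deterministic and stochastic limits}
\label{s:lim}

By Proposition~\ref{prop:ray}, it suffices to prove Theorem~\ref{thm:main} with
$Z_\eps$ in place of $\psi_\eps$. The variables $Z_\eps$ and all the claimed
limits are bounded by $\int|\phi_0|$. By the Stone--Weierstrass theorem, it is
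then enough to check the convergence of the mixed moments, and these are explicit.
Put $h(x)=\phi_0(x)e^{-i\xi\cdot x}$ and
$\Gamma_\eps(x-y)=\E\{\Theta_\eps(x)\Theta_\eps(y)\}$, and let $\sigma_j=1$ for
$j\le M$ and $\sigma_j=-1$ for $j>M$. As $\Theta_\eps$ is Gaussian,
\begin{equation}\label{eq:mom}
\E\{Z_\eps^M(Z_\eps^*)^N\}=\int_{\R^{(M+N)d}}
e^{-\frac12\sum_{j,l}\sigma_j\sigma_l\Gamma_\eps(x_j-x_l)}
\prod_{j\le M}h(x_j)\prod_{j>M}h^*(x_j)\,dx.
\end{equation}
The double sum is a variance, so the exponential lies in $(0,1]$. By dominated
convergence, if $\Gamma_\eps$ has a pointwise limit $\Gamma$, then the moments
converge to the right side of \eqref{eq:mom} with $\Gamma$ in place of
$\Gamma_\eps$.

To find $\Gamma$, we use \eqref{eq:R} and rescale the times by $\eps^{-\kappa}$
and $p$ by $\eps^{\alpha_c}$. The powers of $\eps$ in front cancel, since
$2-2\kappa+(2-2\gamma)\alpha_c=0$, and we get
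\begin{gather*}
\Gamma_\eps(x)=\int_{[0,t]^2}\int_{\R^d}
\frac{a(\eps^{\alpha_c}p)}{|p|^{2\gamma+d-2}}
e^{-\mu|p|^{2\beta}|s-u|}e^{ip\cdot y_\eps}\frac{dp\,dsdu}{(2\pi)^d},\\
y_\eps=\eps^{\alpha_c-\alpha}x+\eps^{\alpha-(\kappa-\alpha_c)}(s-u)\xi.
\end{gather*}
By \eqref{eq:scal} and dominated convergence, $a(\eps^{\alpha_c}p)$ may be
replaced by $a(0)$:
\begin{equation}\label{eq:Gamma}
\Gamma_\eps(x)=\int_{[0,t]^2}\bar R(s-u,y_\eps)\,dsdu+o(1).
\end{equation}
For $s\neq0$, the function $\bar R(s,\cdot)$ is the Fourier transform of a
non-negative integrable function. It is therefore continuous, vanishes at
infinity, and is bounded in absolute value by $\bar R(s,0)$. Moreover,
\eqref{eq:scal} shows that
\[
\int_{[0,t]^2}\bar R(s-u,0)\,dsdu=Dt^{2/\kappa}<\infty.
\]
So we may pass to the limit under the integral in \eqref{eq:Gamma}, and only need
to see where $y_\eps$ goes. Recall that $\kappa-\alpha_c<\alpha_c$.

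\subsubsection*{The case $\alpha>\alpha_c$}

Here $y_\eps\to0$ if $x=0$, and $|y_\eps|\to\infty$ otherwise. Thus
$\Gamma(0)=Dt^{2/\kappa}$ and $\Gamma(x)=0$ for $x\ne0$. The exponential in
\eqref{eq:mom} tends almost everywhere to $\exp\{-\frac12(M+N)Dt^{2/\kappa}\}$.
Since $\int h=\hat\phi_0(\xi)$, we obtain the moments of the constant in (i).

\subsubsection*{The case $\alpha<\alpha_c$}

Now the first term of $y_\eps$ vanishes in the limit, so $\Gamma$ is a constant.
The exponential in \eqref{eq:mom} tends to $\exp\{-\frac12(M-N)^2\Gamma\}$, and we
obtain the moments of $\hat\phi_0(\xi)\exp\{iN(0,\Gamma)\}$.

If $\alpha>\kappa-\alpha_c$ or $\xi=0$, then $y_\eps\to0$ and
$\Gamma=Dt^{2/\kappa}$. If $\alpha=\kappa-\alpha_c$, then $y_\eps\to(s-u)\xi$. The
substitution $p=w|s|^{-1/(2\beta)}\operatorname{sgn}s$ gives
\[
\bar R(s,s\xi)=a(0)|s|^{-(1-\gamma)/\beta}K_2(|s|,\xi),
\]
so that $\Gamma=D(t,\xi)t^{2/\kappa}$. If $\alpha<\kappa-\alpha_c$ and $\xi\ne0$,
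then $|y_\eps|\to\infty$ for $s\ne u$, and $\Gamma=0$. This proves (iii), (iv)
and (v).

\subsubsection*{The case $\alpha=\alpha_c$}

In this case $y_\eps\to x$, and $\Gamma(x)=\int_{[0,t]^2}\bar R(s-u,x)\,dsdu$ is
the covariance of the Gaussian field $\int_0^t\dot W(s,x)ds$. Formula
\eqref{eq:mom}, applied to this field instead of $\Theta_\eps$, shows that the
limiting moments are those of the variable in (ii). Theorem~\ref{thm:main} is
proved.~$\Box$

\end{document}
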